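\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ab}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\db}{\boldsymbol{d}}
\newcommand{\gb}{\boldsymbol{g}}
\newcommand{\pb}{\boldsymbol{p}}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\Thz}{\Theta^{(z)}}
\newcommand{\Thc}{\Theta^{(c)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{\textbf{A bond-slope proof of the $\boldsymbol{\Gamma}$-limit\\ for graphene bending}}
\author{Claude}
\date{Autonomous unpublished manuscript}
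\maketitle

\section*{Abstract}
A short proof is given of the theorem of Davini, Favata and Paroni that the REBO-based bending energy of a graphene sheet $\Gamma$-converges to a plate energy. When the slopes of the bonds are taken as variables, the Z-dihedral energy is a sum of three discrete Dirichlet integrals, and the total energy is the integral of one fixed non-negative quadratic form. Compactness then follows from Rellich's theorem, and the lower bound from completing a square. The proof covers every bounded simply connected domain. It also gives the non-local limit of the Z-dihedral energy alone, under a mild condition on the boundary that cannot be dropped.

\vspace{0.5cm}
\noindent\textbf{Keywords}: Graphene bending, Discrete-to-continuum limit, $\Gamma$-convergence, Finite differences

\tableofcontents

\section{Introduction}

A graphene sheet is one atom thick, so its resistance to bending has to be derived from the interactions between the atoms of its hexagonal lattice. A common description of these interactions is the 2nd-generation REBO (reactive empirical bond-order) potential \cite{Brenner}. It underlies the discrete mechanical model of \cite{FMPP}, in which bending is resisted by two kinds of dihedral angles, called Z and C, and by an angular self-stress.

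The in-plane response of the lattice was homogenized in \cite{Davini}. For bending, Davini, Favata and Paroni computed the pointwise limit of the harmonic energy in \cite{DFP17}, and proved in \cite{DFP} that it is also the $\Gamma$-limit. They found in addition that the Z-dihedral energy by itself has a non-local $\Gamma$-limit. Related continuum models were later obtained by formal expansions \cite{DFP19,EGW}. We know of no proof of these $\Gamma$-convergence results other than the original one.

That proof splits the lattice into three families of zigzag strips and builds an interpolant on each family. It obtains compactness from translation estimates and matches the weak limits of the three gradients. It then identifies, by three separate arguments, the weak limits of the Z-angles, of the C-angles and of the strain measure of the self-energy. Here these steps are replaced by two observations.
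\begin{enumerate}[(i)]
\item A Z-angle is the difference between the slopes of two parallel bonds. If these angles are grouped by the direction of the two bonds, instead of by strips, each slope is differenced in \emph{two independent directions}. The slopes are therefore bounded in a discrete $H^1$-norm.
\item Every other strain measure is an \emph{exact} linear combination of Z-angles and of one further scalar. The limit of this scalar need not be identified, because minimizing over it pointwise already gives the sharp lower bound.
\end{enumerate}

The reading of a Z-angle as a mixed second difference is present in \cite{DFP17,DFP}, and our recovery sequence is the one of \cite{DFP}. Describing a multilattice by finite differences indexed on a single Bravais lattice is customary, see for instance \cite{OO}. Compactness through affine interpolation and the general facts on $\Gamma$-limits are also standard \cite{Braides}. What is new is the use of (i) and (ii).

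Two points in the statements of \cite{DFP} need care. The first is a factor $\frac12$ in the self-energy (Remark~\ref{rem:half}). The second is that the limit displacement is shown there to lie in $H^2(\Ro^2)$ and to vanish outside the domain $\Omega$, which on a general simply connected domain is weaker than belonging to $H^2_0(\Omega)$. For the main theorem we supply the missing step. For the Z-dihedral energy alone we make the tacit assumption on $\Omega$ explicit, and show that the result can fail without it (Remark~\ref{rem:slit}).

Sec.~\ref{sec:energy} recalls the discrete energy and Sec.~\ref{sec:results} states the theorems. In Sec.~\ref{sec:slopes} we introduce the slopes and find their limits. Sec.~\ref{sec:lower} treats the boundary condition and the lower bounds, and Sec.~\ref{sec:proofs} completes the proofs.

\vspace{0.2cm}
\noindent\textbf{Notation.}
The norm of $L^2(\Ro^2)$ is $\|\cdot\|$, and functions on $\Omega$ are extended by zero. The lattice size $\ell$ runs through an arbitrary sequence tending to zero, subsequences are not relabeled, and $C$ is a constant independent of $\ell$. A sum over $i\ne j$ runs over the six ordered pairs of distinct indices in $\{1,2,3\}$.

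\section{The bending energy of the lattice}\label{sec:energy}

The three bond directions are
\[
\pb_1=\big(\tfrac{\sqrt3}2,-\tfrac12\big),\qquad \pb_2=(0,1),\qquad \pb_3=\big(-\tfrac{\sqrt3}2,-\tfrac12\big),
\]
and they satisfy
\begin{equation}\label{frame}
\sum_i\pb_i=\boldsymbol 0,\qquad \sum_i\pb_i\otimes\pb_i=\tfrac32 I .
\end{equation}
Put $\db_{ij}:=\pb_i-\pb_j$. The atoms are the points of the two triangular lattices
\[
L_1(\ell):=\ell(\mathbb Z\db_{13}+\mathbb Z\db_{23}),\qquad L_2(\ell):=L_1(\ell)-\ell\pb_3 .
\]
Each $\xb\in L_2(\ell)$ is bonded to the three atoms $\xb+\ell\pb_i\in L_1(\ell)$. We write $\yb\sim\xb$ when two atoms are bonded.

Let $w$ be the out-of-plane displacement of the atoms. For $\xb\in L_2(\ell)$ and $\{i,j,h\}=\{1,2,3\}$, the linearized Z- and C-dihedral angles about the bond from $\xb$ to $\xb+\ell\pb_i$ are
\begin{align}
\Thz_{ij}(\xb)&:=\frac{2}{\sqrt3\,\ell}\big[w(\xb+\ell\db_{ij})-w(\xb+\ell\pb_i)-w(\xb)+w(\xb+\ell\pb_j)\big],\label{Z}\\
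\Thc_{ij}(\xb)&:=\frac{2}{\sqrt3\,\ell}\big[w(\xb+\ell\db_{ij})-2w(\xb+\ell\pb_i)+2w(\xb)-w(\xb+\ell\pb_h)\big].\label{C}
\end{align}
The C-angles labeled $\pb_i^+$ and $\pb_i^-$ in \cite{DFP} are $\Thc_{i,i+2}$ and $-\Thc_{i,i+1}$. At every atom $\xb$ we also have the angle
\begin{equation}\label{S}
\vartheta(\xb):=\frac{\sqrt{3\sqrt3}}{\ell}\Big[\frac13\sum_{\yb\sim\xb}w(\yb)-w(\xb)\Big].
\end{equation}
With dihedral stiffnesses $k^\Zc,k^\Cc$ and self-stress $\tau_0$, the bending energy is
\begin{equation}\label{energy}
\begin{aligned}
\Uc_\ell(w):={}&\frac12\sum_{\xb\in L_2(\ell)}\sum_{i\ne j}\Big(k^\Zc\,\Thz_{ij}(\xb)^2+k^\Cc\,\Thc_{ij}(\xb)^2\Big)\\
&-\tau_0\sum_{\xb\in L_1(\ell)\cup L_2(\ell)}\vartheta(\xb)^2 .
\end{aligned}
\end{equation}

\begin{rem}\label{rem:half}
The self-energy is defined in \cite{DFP17,DFP} as $\tau_0$ times the total second-order change of the bond angles. By \cite[Eqs.~(11) and (15)]{DFP17} this is the last term of \eqref{energy}, and with this term the limit has the coefficients stated in \cite[Theorem~2]{DFP}. The explicit formula in \cite[Sec.~2]{DFP} is printed with an extra factor $\frac12$. For that normalization, replace $\tau_0$ by $\tau_0/2$ in \eqref{energy} and everywhere below, including \eqref{U0}.
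\end{rem}

\section{Assumptions and main results}\label{sec:results}

As in \cite{DFP}, the set $\Omega\subset\Ro^2$ is open, bounded and simply connected, and
\[
k^\Zc>0,\qquad k^\Cc\ge0,\qquad \tau_0\le0 .
\]
For an atom $\xb$, let $T^\ell(\xb)$ be the closed equilateral triangle whose vertices are the centers of the three hexagons meeting at $\xb$. These triangles tile the plane, and two of them share a side exactly when their atoms are bonded. A displacement is identified with the function equal to $w(\xb)$ on $T^\ell(\xb)$. The clamped displacements form the set
\[
\Ac_\ell:=\{w:\ w(\xb)=0\text{ for every atom $\xb$ with }T^\ell(\xb)\not\subseteq\Omega\}\subset L^2(\Omega).
\]
We put $\Uc^{\rm e}_\ell:=\Uc_\ell$ on $\Ac_\ell$ and $\Uc_\ell^{\rm e}:=+\infty$ on $L^2(\Omega)\setminus\Ac_\ell$.

Only when $k^\Cc=\tau_0=0$ do we need the following property:
\begin{equation}\tag{R}\label{R}
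u\in H^n(\Ro^2),\quad u=0\text{ a.e. outside }\Omega\quad\Longrightarrow\quad u\in H^n_0(\Omega)\qquad(n=1,2).
\end{equation}
It holds on every domain with the segment property, in particular on Lipschitz domains \cite[Theorem~5.29]{AF}.

\begin{thm}\label{thm:comp}
Suppose that $(k^\Cc,\tau_0)\ne(0,0)$ or that \eqref{R} holds. If
\begin{equation}\label{bound}
w_\ell\in\Ac_\ell,\qquad\sup_\ell\,\Uc_\ell(w_\ell)<+\infty,
\end{equation}
then a subsequence of $w_\ell$ converges in $L^2(\Omega)$ to some $w\in H^2_0(\Omega)$.
\end{thm}

The main theorem is the following.

\begin{thm}\label{thm:main}
Let $(k^\Cc,\tau_0)\ne(0,0)$. Then $\Uc^{\rm e}_\ell$ $\Gamma$-converges in $L^2(\Omega)$ to the functional equal to
\begin{equation}\label{U0}
\begin{aligned}
\Uc_0(w):=\frac12\int_\Omega&\Big(\frac{5\sqrt3}3k^\Zc+\frac{2\sqrt3}3k^\Cc-\frac{\tau_0}2\Big)(\Delta w)^2\\
&-\frac{8\sqrt3}3\big(k^\Zc+k^\Cc\big)\det\nabla^2w\,d\xb
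\end{aligned}
\end{equation}
for $w\in H^2_0(\Omega)$, and to $+\infty$ otherwise.
\end{thm}

For the remaining case, set $\bb(w):=(2\partial_{12}w,\ \partial_{11}w-\partial_{22}w)$ and
\[
\Uc_0^\Zc(w,\gamma):=\sqrt3\,k^\Zc\int_\Omega\frac56(\Delta w)^2-\frac43\det\nabla^2w+\bb(w)\cdot\nabla\gamma+3|\nabla\gamma|^2\,d\xb .
\]
Given $w\in H^2_0(\Omega)$, let $\gamma_w\in H^1_0(\Omega)$ be the weak solution of
\begin{equation}\label{EL}
-\Delta\gamma_w=-\tfrac23\,\partial_{\pb_1\pb_2\pb_3}w .
\end{equation}

\begin{thm}\label{thm:Z}
Let $k^\Cc=\tau_0=0$ and assume \eqref{R}. Then $\Uc^{\rm e}_\ell$ $\Gamma$-converges in $L^2(\Omega)$ to the functional equal to $\Uc_0^\Zc(w,\gamma_w)$ for $w\in H^2_0(\Omega)$, and to $+\infty$ otherwise.
\end{thm}

\section{Bond slopes and their limits}\label{sec:slopes}

The rhombi $T^\ell(\xb)\cup T^\ell(\xb+\ell\pb_3)$, $\xb\in L_2(\ell)$, tile the plane and have area $3\sqrt3\,\ell^2/2$. A function $f$ on $L_2(\ell)$ is extended to $\Ro^2$ by giving it the value $f(\xb)$ on the rhombus of $\xb$. We write
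\[
D_{ij}f:=\frac{f(\cdot+\ell\db_{ij})-f}{\ell}.
\]
To a displacement $w$ we associate the following functions on $L_2(\ell)$:
\[
v(\xb):=w(\xb),\qquad s_j(\xb):=\frac{w(\xb+\ell\pb_j)-w(\xb)}{\ell},
\]
\[
z_{ij}:=D_{ij}s_j,\qquad m:=\frac{s_1+s_2+s_3}{\ell}.
\]
The $s_j$ are the \emph{bond slopes}, and $z:=(z_{ij})_{i\ne j}$. For a displacement $w_\ell$, these functions carry a superscript $\ell$.

\begin{lem}\label{lem:id}
For $w\in\Ac_\ell$ we have
\begin{equation}\label{Dv}
D_{ij}v=s_i-s_j(\cdot+\ell\db_{ij})=s_i-s_j-\ell z_{ij},
\end{equation}
and $\Uc_\ell(w)=\int_{\Ro^2}Q(z,m)\,d\xb$, where $Q$ is the non-negative quadratic form
\[
Q(z,m):=\frac{4\sqrt3}{27}\sum_{i\ne j}\big(k^\Zc z_{ij}^2+k^\Cc(z_{ij}+m)^2\big)-\frac{2\tau_0}9\big(m^2+(m+z_{31}+z_{32})^2\big).
\]
\end{lem}

\begin{proof}
The bond with direction $\pb_j$ that starts at $\xb+\ell\db_{ij}$ ends at $\xb+\ell\pb_i$. Hence
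\[
w(\xb+\ell\db_{ij})-w(\xb+\ell\pb_i)=-\ell s_j(\xb+\ell\db_{ij})=-\ell s_j(\xb)-\ell^2z_{ij}(\xb).
\]
Adding $\ell s_i(\xb)$ gives \eqref{Dv}. Inserting the same identity in \eqref{Z}--\eqref{S} gives, at $\xb\in L_2(\ell)$,
\begin{equation}\label{angles}
\begin{aligned}
\Thz_{ij}&=-\tfrac{2}{\sqrt3}\,\ell z_{ij},&\qquad \vartheta(\xb)&=3^{-1/4}\ell\,m,\\
\Thc_{ij}&=-\tfrac{2}{\sqrt3}\,\ell(z_{ij}+m),&\qquad \vartheta(\xb+\ell\pb_3)&=-3^{-1/4}\ell\,(m+z_{31}+z_{32}).
\end{aligned}
\end{equation}
The contribution of these angles to \eqref{energy} is $Q(z(\xb),m(\xb))$ times the area of a rhombus.
\end{proof}

We use Rellich's theorem in the following discrete form.

\begin{lem}\label{lem:rellich}
Let $f_\ell:L_2(\ell)\to\Ro$ vanish outside a fixed ball. Suppose that, for one index $j$, the two sequences $D_{ij}f_\ell$, $i\ne j$, are bounded in $L^2(\Ro^2)$. Then there is $f\in H^1(\Ro^2)$ such that, along a subsequence, $f_\ell\to f$ and $D_{ih}f_\ell\rightharpoonup\db_{ih}\cdot\nabla f$ in $L^2(\Ro^2)$ for all $i\ne h$.
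\end{lem}

\begin{proof}
Since $\db_{ih}=\db_{ij}-\db_{hj}$, all six difference quotients are bounded. Let $\hat f_\ell$ be the piecewise affine interpolant of $f_\ell$ on the triangular lattice $L_2(\ell)$. Its derivatives along the sides of each triangle are given by these quotients, so $\|\nabla\hat f_\ell\|\le C$ and $\|\hat f_\ell-f_\ell\|\le C\ell$. Poincar\'e's inequality and Rellich's theorem on a ball give the strong convergence to some $f\in H^1(\Ro^2)$. The weak limits are identified by moving the difference quotient onto a test function.
\end{proof}

For $w\in H^2(\Ro^2)$ and $\gamma\in H^1(\Ro^2)$ define
\[
\zeta_{ij}(w,\gamma):=\db_{ij}\cdot\nabla\big(\pb_j\cdot\nabla w-\tfrac32\gamma\big).
\]

\begin{lem}\label{lem:limits}
Assume \eqref{bound}. There are $w\in H^2(\Ro^2)$ and $\gamma\in H^1(\Ro^2)$, both zero a.e.\ outside $\Omega$, such that along a subsequence
\[
w_\ell\to w,\qquad v^\ell\to w,\qquad z^\ell\rightharpoonup\zeta(w,\gamma)\qquad\text{in }L^2(\Ro^2).
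\]
If $(k^\Cc,\tau_0)\ne(0,0)$, then $m^\ell$ is bounded in $L^2(\Ro^2)$ and $\gamma=0$.
\end{lem}

\begin{proof}
As $k^\Zc>0$, Lemma~\ref{lem:id} bounds $z_{ij}^\ell=D_{ij}s^\ell_j$ for all $i\ne j$. Lemma~\ref{lem:rellich}, applied to each slope, gives
\[
s_j^\ell\to\sigma_j\in H^1(\Ro^2),\qquad z^\ell_{ij}\rightharpoonup\db_{ij}\cdot\nabla\sigma_j .
\]
By \eqref{Dv}, $D_{ij}v^\ell\to\sigma_i-\sigma_j$. Lemma~\ref{lem:rellich} therefore applies to $v^\ell$ too, and $v^\ell\to w\in H^1(\Ro^2)$ with
\[
(\pb_i-\pb_j)\cdot\nabla w=\sigma_i-\sigma_j .
\]
It follows that $w\in H^2(\Ro^2)$ and that the $H^1$-function $\sigma_j-\pb_j\cdot\nabla w$ does not depend on $j$. Calling it $-\frac32\gamma$, we get $z^\ell\rightharpoonup\zeta(w,\gamma)$ and, by \eqref{frame},
\begin{equation}\label{gamma}
\ell m^\ell=s_1^\ell+s_2^\ell+s_3^\ell\to-\tfrac92\gamma .
\end{equation}
Also $w_\ell\to w$, since $|w_\ell-v^\ell|\le\ell|s_3^\ell|$.

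If $\yb$ is a density point of $\Ro^2\setminus\Omega$ and $\ell$ is small, no triangle within distance $3\ell$ of $\yb$ is contained in $\Omega$, so $v^\ell$ and $m^\ell$ vanish at $\yb$. Thus $w=\gamma=0$ a.e.\ outside $\Omega$.

Finally, if $k^\Cc>0$ the energy bounds $z^\ell_{ij}+m^\ell$, and if $\tau_0<0$ it bounds $m^\ell$. In both cases $m^\ell$ is bounded, and \eqref{gamma} gives $\gamma=0$.
\end{proof}

\section{Lower bounds and proof of Theorem \ref{thm:comp}}\label{sec:lower}

Under \eqref{R}, Lemma~\ref{lem:limits} already contains Theorem~\ref{thm:comp}. The next lemma serves only to dispense with \eqref{R}, and may be skipped if $\Omega$ is Lipschitz. It uses two classical tools of finite difference theory, a boundary-layer estimate (cf.\ \cite{Thomee}) and Steklov averages.

\begin{lem}\label{lem:bc}
If $(k^\Cc,\tau_0)\ne(0,0)$, the function $w$ of Lemma~\ref{lem:limits} belongs to $H^2_0(\Omega)$.
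\end{lem}

\begin{proof}
Let $K:=\Ro^2\setminus\Omega$ and $N_\ell:=\{\yb:\dist(\yb,K)\le7\ell\}$. We first show that
\begin{equation}\label{layer}
\|v^\ell\|_{L^2(N_\ell)}\le C\ell^2 .
\end{equation}
Call an atom \emph{clamped} if its triangle meets $K$, so that $w_\ell$ vanishes there. The atoms whose triangles contain a given point are connected by bonds. The set $K$ is unbounded and connected, because $\Omega$ is bounded and simply connected. Hence the clamped atoms form an infinite connected subgraph of the lattice, and each of them lies in a connected triple of clamped atoms.

A connected set of four atoms is a Z-shaped chain, a C-shaped chain, or an atom with its three neighbors. In the corresponding angle \eqref{Z}, \eqref{C} or \eqref{S}, all four values of $w_\ell$ have non-zero coefficients. So each value is a fixed linear combination of the other three and of $\ell$ times the angle.

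Let $\xb\in L_2(\ell)$ be an atom whose rhombus meets $N_\ell$. Start from a connected clamped triple within distance $C\ell$ of $\xb$, and add one at a time the atoms of a shortest path to $\xb$. Each new atom forms a connected set with three earlier ones, and the number of steps is bounded. Therefore
\[
w_\ell(\xb)^2\le C\ell^2E_\ell(\xb),
\]
where $E_\ell(\xb)$ is the sum of the squares of all angles \eqref{Z}--\eqref{S} within distance $C\ell$ of $\xb$. By \eqref{angles} and Lemma~\ref{lem:limits},
\[
\sum_{\xb}E_\ell(\xb)\le C\big(\|z^\ell\|^2+\|m^\ell\|^2\big)\le C .
\]
Multiplying by the area of a rhombus, we obtain \eqref{layer}.

Now let $\tilde v^\ell$ equal $0$ on $N_\ell$ and $v^\ell$ elsewhere, and let $\alpha,\beta\in\{1,2\}$. All difference quotients of the slopes are bounded by Lemma~\ref{lem:rellich}, so the first equality in \eqref{Dv} bounds $D_{\alpha3}D_{\beta3}v^\ell$. With \eqref{layer} this yields
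\[
\|D_{\alpha3}D_{\beta3}\tilde v^\ell\|\le C+4\ell^{-2}\|\tilde v^\ell-v^\ell\|\le C,\qquad \|\tilde v^\ell-w\|\to0 .
\]
The averages $M_\alpha f:=\int_0^1f(\cdot+t\ell\db_{\alpha3})\,dt$ are contractions of $L^2(\Ro^2)$. They commute with translations, converge strongly to the identity, and satisfy $\db_{\alpha3}\cdot\nabla M_\alpha f=D_{\alpha3}f$. Hence $u_\ell:=M_1^2M_2^2\tilde v^\ell$ is bounded in $H^2(\Ro^2)$ and converges to $w$ in $L^2(\Ro^2)$. The averaging involves translations of length at most $6\ell$, so $u_\ell$ has compact support in $\Omega$ and lies in $H^2_0(\Omega)$. This subspace is weakly closed, and so it contains $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Apply Lemma~\ref{lem:limits}, and then either \eqref{R} or Lemma~\ref{lem:bc}.
\end{proof}

We turn to the lower bounds, for which we evaluate $Q$ on the limit strains.

\begin{lem}\label{lem:Q}
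Let $w\in H^2_0(\Omega)$, $\gamma\in H^1_0(\Omega)$ and $m\in L^2(\Ro^2)$. Then
\begin{gather}
\frac{4\sqrt3}{27}\,k^\Zc\,\|\zeta(w,\gamma)\|^2=\Uc_0^\Zc(w,\gamma),\label{QZ}\\
\int_{\Ro^2}Q(\zeta(w,0),m)\,d\xb=\Uc_0(w)+\frac{8\sqrt3\,k^\Cc-4\tau_0}{9}\,\big\|m-\tfrac34\Delta w\big\|^2.\label{square}
\end{gather}
\end{lem}

\begin{proof}
Write $H:=\nabla^2w$, $t:=\Delta w$, $\gb:=-\frac32\nabla\gamma$ and $\kappa_j:=\pb_j\cdot H\pb_j$. By \eqref{frame},
$\sum_i(\db_{ij}\cdot\ab)^2=\frac32|\ab|^2+3(\pb_j\cdot\ab)^2$ for every vector $\ab$. Take $\ab=H\pb_j+\gb$ and sum over $j$:
\[
\sum_{i\ne j}\zeta_{ij}^2=\tfrac94|H|^2+3\sum_j\kappa_j^2+6\,\gb\cdot\sum_j\kappa_j\pb_j+9|\gb|^2 .
\]
From $\kappa_2=H_{22}$ and $\kappa_{1,3}=\frac34H_{11}+\frac14H_{22}\mp\frac{\sqrt3}2H_{12}$ we find
\[
\sum_j\kappa_j^2=\tfrac98t^2-\tfrac32\det H,\qquad\sum_j\kappa_j\pb_j=-\tfrac34\bb(w).
\]
Since $|H|^2=t^2-2\det H$, it follows that
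\[
\sum_{i\ne j}\zeta_{ij}^2=\tfrac{45}8t^2-9\det H+\tfrac{27}4\bb(w)\cdot\nabla\gamma+\tfrac{81}4|\nabla\gamma|^2,
\]
which gives \eqref{QZ}. If $\gamma=0$, then $\sum_{j:\,j\ne i}\zeta_{ij}=-\frac32t$ for each $i$, again by \eqref{frame}. With $\mu:=m-\frac34t$ we thus have
\[
\sum_{i\ne j}(\zeta_{ij}+m)^2=\tfrac94t^2-9\det H+6\mu^2,\qquad
m^2+(m+\zeta_{31}+\zeta_{32})^2=\tfrac98t^2+2\mu^2 .
\]
Substitution in $Q$ gives \eqref{square}.
\end{proof}

\begin{lem}\label{lem:liminf}
Along the subsequence of Lemma~\ref{lem:limits}:
\begin{enumerate}[(i)]
\item if $(k^\Cc,\tau_0)\ne(0,0)$, then $\liminf_\ell\Uc_\ell(w_\ell)\ge\Uc_0(w)$;
\item if $k^\Cc=\tau_0=0$ and \eqref{R} holds, then $\liminf_\ell\Uc_\ell(w_\ell)\ge\Uc^\Zc_0(w,\gamma_w)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $w\in H^2_0(\Omega)$. The functional $\int Q$ is weakly lower semicontinuous in $L^2$, because $Q$ is a non-negative quadratic form.

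(i) Pass to a subsequence that realizes the lower limit and along which $m^\ell$ has a weak limit $m$. By Lemma~\ref{lem:id} and \eqref{square},
\[
\liminf_\ell\Uc_\ell(w_\ell)\ge\int_{\Ro^2}Q(\zeta(w,0),m)\,d\xb\ge\Uc_0(w).
\]

(ii) Here $\gamma\in H^1_0(\Omega)$ by \eqref{R}, and \eqref{QZ} gives $\liminf_\ell\Uc_\ell(w_\ell)\ge\Uc_0^\Zc(w,\gamma)$. The convex functional $\Uc_0^\Zc(w,\cdot)$ is minimized over $H^1_0(\Omega)$ by the solution of $-6\Delta\gamma=\dive\bb(w)$. This equation is \eqref{EL}, since
\[
\dive\bb(w)=3\partial_{112}w-\partial_{222}w=-4\,\partial_{\pb_1\pb_2\pb_3}w .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:Z}}\label{sec:proofs}

It remains to attain the lower bounds, which we do with the ansatz of \cite{DFP}.

\begin{lem}\label{lem:rec}
Let $w,\gamma\in C_c^\infty(\Omega)$. Set $w_\ell:=w$ on $L_1(\ell)$ and $w_\ell:=w+\frac32\ell\gamma$ on $L_2(\ell)$. Then $w_\ell\in\Ac_\ell$ for small $\ell$, and $w_\ell\to w$ in $L^2(\Omega)$. Moreover:
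\begin{enumerate}[(i)]
\item if $\gamma=0$, then $\Uc_\ell(w_\ell)\to\Uc_0(w)$;
\item if $k^\Cc=\tau_0=0$, then $\Uc_\ell(w_\ell)\to\Uc_0^\Zc(w,\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two claims hold because $w$ and $\gamma$ are smooth with compact support in $\Omega$. The slope $s_j^\ell$ is the restriction to $L_2(\ell)$ of
\[
\int_0^1\pb_j\cdot\nabla w(\cdot+t\ell\pb_j)\,dt-\tfrac32\gamma,
\]
which tends to $\pb_j\cdot\nabla w-\frac32\gamma$ in $C^2$. Hence $z^\ell\to\zeta(w,\gamma)$ uniformly. If $\gamma=0$, Taylor's formula and \eqref{frame} also give $m^\ell\to\frac12\sum_j\pb_j\cdot\nabla^2w\,\pb_j=\frac34\Delta w$ uniformly. All supports lie in a fixed ball, so (i) and (ii) follow from Lemmas~\ref{lem:id} and~\ref{lem:Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w_\ell\to w$ in $L^2(\Omega)$ with $\liminf_\ell\Uc^{\rm e}_\ell(w_\ell)<+\infty$. Pass to a subsequence that realizes the lower limit and satisfies \eqref{bound}. Then $w\in H^2_0(\Omega)$ by Theorem~\ref{thm:comp}, and Lemma~\ref{lem:liminf}(i) is the liminf inequality.

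By Lemma~\ref{lem:rec}(i), the upper $\Gamma$-limit is at most $\Uc_0$ on $C_c^\infty(\Omega)$. An upper $\Gamma$-limit is lower semicontinuous, and $\Uc_0$ is continuous on $H^2_0(\Omega)$. By density, the inequality extends to $H^2_0(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
The liminf inequality follows in the same way from Theorem~\ref{thm:comp} and Lemma~\ref{lem:liminf}(ii). For the upper bound, approximate $(w,\gamma_w)$ in $H^2_0(\Omega)\times H^1_0(\Omega)$ by pairs of test functions. Then use Lemma~\ref{lem:rec}(ii), the continuity of $\Uc_0^\Zc$ and the lower semicontinuity of the upper $\Gamma$-limit.
\end{proof}

\begin{rem}\label{rem:slit}
When $k^\Cc=\tau_0=0$, assumption \eqref{R} cannot be dropped from Theorems~\ref{thm:comp} and~\ref{thm:Z}. Let $B$ be the open unit disc and let $\Omega:=B\setminus([0,1)\times\{0\})$, which is simply connected. Take $f:=x_2\varphi$, where $\varphi\in C_c^\infty(B)$ equals $1$ near $(\frac12,0)$, and set
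\[
w_\ell(\xb)=w_\ell(\xb-\ell\pb_3):=f(\xb),\qquad\xb\in L_1(\ell).
\]
The only triangles meeting the axis $x_2=0$ are $T^\ell(\xb)$ and $T^\ell(\xb-\ell\pb_3)$ with $\xb\in L_1(\ell)$ on that axis. Hence $w_\ell\in\Ac_\ell$ for small $\ell$. The slopes $s_j^\ell(\xb)=[f(\xb+\ell\pb_j)-f(\xb+\ell\pb_3)]/\ell$ are uniformly Lipschitz on $L_2(\ell)$, so the energies are bounded by Lemma~\ref{lem:id}. Yet $w_\ell\to f$, and $f\notin H^2_0(\Omega)$ because $\partial_2f$ has a non-zero trace on the slit. A single clamped zigzag row of atoms thus acts as a hinge for the Z-dihedral energy.
\end{rem}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier. \emph{Sobolev Spaces}. 2nd edition, Academic Press, 2003.

\bibitem{Braides} A. Braides. \emph{$\Gamma$-convergence for Beginners}. Oxford University Press, 2002.

\bibitem{Brenner} D.~W. Brenner, O.~A. Shenderova, J.~A. Harrison, S.~J. Stuart, B. Ni, and S.~B. Sinnott. A second-generation reactive empirical bond order (REBO) potential energy expression for hydrocarbons. \emph{J. Phys.: Condens. Matter}, 14:783--802, 2002.

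\bibitem{Davini} C. Davini. Homogenization of a graphene sheet. \emph{Contin. Mech. Thermodyn.}, 26:95--113, 2014.

\bibitem{DFP17} C. Davini, A. Favata, and R. Paroni. The Gaussian stiffness of graphene deduced from a continuum model based on Molecular Dynamics potentials. \emph{J. Mech. Phys. Solids}, 104:96--114, 2017. Equation numbers refer to arXiv:1701.07466.

\bibitem{DFP} C. Davini, A. Favata, and R. Paroni. A REBO-potential-based model for graphene bending by $\Gamma$-convergence. arXiv:1706.07751, 2017. All comments refer to this version.

\bibitem{DFP19} C. Davini, A. Favata, and R. Paroni. An atomistic-based F\"oppl--von K\'arm\'an model for graphene. \emph{Int. J. Non-Linear Mech.}, 116:281--288, 2019.

\bibitem{EGW} M.~I. Espa\~nol, D. Golovaty, and J.~P. Wilber. A discrete-to-continuum model of weakly interacting incommensurate two-dimensional lattices: the hexagonal case. arXiv:2209.02622, 2022.

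\bibitem{FMPP} A. Favata, A. Micheletti, P. Podio-Guidugli, and N.~M. Pugno. Geometry and self-stress of single-wall carbon nanotubes and graphene via a discrete model based on a 2nd-generation REBO potential. \emph{J. Elasticity}, 125:1--37, 2016.

\bibitem{OO} D. Olson and C. Ortner. Regularity and locality of point defects in multilattices. arXiv:1608.08930, 2016.

\bibitem{Thomee} V. Thom\'ee. Elliptic difference operators and Dirichlet's problem. \emph{Contributions to Differential Equations}, 3:301--324, 1964.

\end{thebibliography}

\end{document}
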